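\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tsch}{\operatorname{Tsch}}
\newcommand{\DTs}{\operatorname{Tsch}^{\vee}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the stability of Tschirnhausen bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Coskun, Larson and Vogt: in characteristic
zero or greater than \(r\), a general primitive degree \(r\) cover of a curve \(Y\) has
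semistable Tschirnhausen bundle when \(g(Y)=1\), and stable Tschirnhausen bundle when
\(g(Y)\geq 2\). A single degeneration turns the bundle into the pushforward of a line
bundle along an \'etale cover of degree \(r-1\). The curve \(Y\) is arbitrary and stays
fixed throughout.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer \(r\geq 2\), an algebraically closed field \(k\) whose characteristic is
zero or exceeds \(r\), and a smooth connected projective curve \(Y\) of genus \(h\geq 1\)
over \(k\). A finite flat map \(\alpha\colon X\to Y\) of degree \(r\) determines a vector
bundle
\[\DTs(\alpha)=\alpha_*\O_X/\O_Y\]
of rank \(r-1\), whose dual \(\Tsch(\alpha)\) is the \defi{Tschirnhausen bundle} of
\(\alpha\). Write \(\mu=\deg/\rk\) for the slope. A bundle \(V\) is \defi{semistable}
(respectively \defi{stable}) if \(\mu(F)\leq\mu(V)\) (respectively \(\mu(F)<\mu(V)\)) for
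all subbundles \(0\neq F\subsetneq V\). Both properties are preserved by duality.

When \(X\) is smooth and connected, \(\alpha\) is \defi{primitive} if it is surjective on
\'etale fundamental groups, that is, if it does not factor through an \'etale cover of
\(Y\) of degree greater than one. Such a cover is ramified. If \(X\) has genus \(g\), the
branch divisor has degree \(2n\), where
\[n=g-1-r(h-1)\geq 1.\]
The simply branched primitive covers with these invariants form an irreducible Hurwitz
space \(\sH_{r,g}(Y)\) (see \S\ref{subsec-hurwitz}), and the word ``general'' refers to
this space. Our purpose is to give a simpler proof of the following result
\cite[Theorem 1.4]{clv}.

\begin{thm}[Coskun--Larson--Vogt]\label{thm-main}
For a general primitive cover \(\alpha\colon X\to Y\) of degree \(r\) and genus \(g\), the
bundle \(\Tsch(\alpha)\) is
\begin{enumerate}
\item semistable if \(h=1\);
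\item stable if \(h\geq 2\).
\end{enumerate}
\end{thm}

From now on, ``(semi)stable'' means semistable if \(h=1\) and stable if \(h\geq2\).

\begin{rem}
For \(h\geq 2\), the argument in \cite{clv} degenerates the base, so as written it
applies to a general curve \(Y\). The proof below applies to every \(Y\).
\end{rem}

\subsection*{Strategy}
Take a cyclic \'etale cover \(\pi\colon Z\to Y\) of degree \(r-1\), and attach a copy of
\(Y\) to \(Z\) along a divisor \(D\subset Z\) of \(n\) points. The resulting nodal cover
\(\alpha_0\colon Y\cup Z\to Y\) has degree \(r\), and
\begin{equation}\label{eq-key}
\DTs(\alpha_0)\simeq\pi_*\O_Z(-D).
\end{equation}
On \(Z\), this bundle becomes the direct sum of the Galois conjugates of \(\O_Z(-D)\). It
is therefore semistable, and it is stable when the conjugates are distinct. We check
this in \S\ref{sec-etale}, prove \eqref{eq-key} in \S\ref{sec-nodal}, and smooth the
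nodes in \S\ref{sec-general}.

\subsection*{History and related work}
Deopurkar and Patel proved the theorem for \(g\) large in terms of \(Y\) and \(r\)
\cite[Theorem 1.5]{dp}. Other partial results, due to Kanev and to Landesman and Litt,
are described in the introduction of \cite{clv}; see \cite{survey} for a recent survey.

The only earlier proof for all \(g\) that we know of is that of \cite{clv}. For \(h=1\),
it glues pairs of points on an \'etale cover of degree \(r\). The limit bundle is then an
iterated elementary modification. A maximal destabilizing subbundle is excluded by
combining representation theory with a divisibility argument, which uses the
Abel--Jacobi map and translations by torsion points. For \(h\geq2\), it proceeds by
induction on \(h\), using admissible covers and a notion of stability on reducible
curves. Formula \eqref{eq-key} replaces both stages. The two proofs share three standard
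inputs: nodes can be smoothed, (semi)stability is open, and \(\sH_{r,g}(Y)\) is
irreducible.

The ingredients we combine are known. Attaching a copy of the base to a cover is the
``pinching'' construction of \cite[\S3.1]{dp}, where it is iterated to produce direct
sums of line bundles. Lemma~\ref{lem-push} is classical; see Narasimhan and Ramanan
\cite{nr} and Beauville \cite[Proposition 4.1]{beauville}. The idea of reducing to that
lemma by a nodal degeneration over a fixed base is used in \cite{generic}, for the
pushforward of a \emph{general} bundle on \(X\). Our contribution is the observation that
pinching an \'etale cover of degree \(r-1\) makes the Tschirnhausen bundle itself an
\'etale pushforward.

\section{Preliminaries}

This section records a test for primitivity and recalls why the Hurwitz space is
irreducible.

\subsection{Tschirnhausen bundles}
Since \(r\) is invertible, the trace splits off \(\O_Y\) from \(\alpha_*\O_X\). The same
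holds in families, so a family of covers gives a family of vector bundles \(\DTs\),
compatibly with base change. In a family of vector bundles on \(Y\), semistability and
stability of the geometric fibers are open conditions \cite[Proposition 2.3.1]{hl}.
We also use that pushforward along an \'etale cover preserves the degree of a line
bundle, which follows from Riemann--Roch and Riemann--Hurwitz.

\begin{lem}\label{lem-primitive}
Let \(\alpha\colon X\to Y\) be a finite flat map of degree \(r\) with \(X\) smooth. If
\(\DTs(\alpha)\) is semistable of negative degree, then \(X\) is connected and \(\alpha\)
is primitive.
\end{lem}

\begin{proof}
Every nonzero subsheaf of \(\DTs(\alpha)\) has negative degree. Hence
\(H^0(\DTs(\alpha))=0\), so \(h^0(\O_X)=1\). If \(\alpha\) factored through a connected
\'etale cover \(\epsilon\colon Y'\to Y\) of degree greater than one, then
\(\epsilon_*\O_{Y'}/\O_Y\) would be a nonzero subsheaf of degree zero (as observed in
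\cite[\S1]{clv}).
\end{proof}

\subsection{Irreducibility of the Hurwitz space}\label{subsec-hurwitz}
This known fact gives the word ``general'' its meaning, and we use it only in the last
sentence of the proof of Theorem~\ref{thm-main}. Over \(\mathbb{C}\), and hence in
characteristic zero, the irreducibility of \(\sH_{r,g}(Y)\) is a theorem of Gabai and
Kazez \cite[Theorem 9.2]{gk}. It passes to characteristic \(p>r\) by specialization, an
idea of Fulton \cite{fulton} that is applied to this setting in \cite[\S2.2]{clv}. One
form of the argument runs as follows.

Lift \(Y\) to a smooth projective curve \(\mathcal{Y}\) over the Witt ring \(W\) of \(k\),
and let \(U\subset\mathcal{Y}^{2n}\) be the complement of the diagonals. As \(p\nmid r!\),
the Hurwitz space \(\sH\) of \(\mathcal{Y}/W\) is finite \'etale over
\(U/\mathfrak{S}_{2n}\), by the specialization theorem for prime-to-\(p\) covers
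\cite[Expos\'e XIII, \S2]{sga1}. The Fulton--MacPherson construction \cite{fm} exhibits
\(U\) as the complement of a relative normal crossings divisor in a smooth proper
\(W\)-scheme. For a finite \'etale cover of such a complement, specialization identifies
the connected components of the special and geometric generic fibers, compatibly with
finite group actions \cite[Proposition 7.7, for \(H^0\)]{evw}. Apply this to the pullback
of \(\sH\) to \(U\) and take \(\mathfrak{S}_{2n}\)-orbits. The geometric generic fiber of
\(\sH\) is connected, so its special fiber \(\sH_{r,g}(Y)\) is connected. Being smooth,
it is irreducible.

\section{The \'etale cover}\label{sec-etale}

In this section, we construct a (semi)stable bundle of rank \(r-1\) and degree \(-n\).
Since \(h\geq1\) and \(r-1\) is invertible in \(k\), there is a line bundle of order
exactly \(r-1\) on \(Y\). Let \(\pi\colon Z\to Y\) be the corresponding connected cyclic
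\'etale cover of degree \(r-1\), and let \(G\) be its Galois group. (For \(r=2\), we have
\(Z=Y\).)

\begin{lem}\label{lem-push}
For every line bundle \(L\) on \(Z\), the bundle \(\pi_*L\) is semistable. If
\(\sigma^*L\not\simeq L\) for all \(\sigma\neq1\) in \(G\), then \(\pi_*L\) is stable.
\end{lem}

\begin{proof}
The bundle \(\pi^*\pi_*L\simeq\bigoplus_{\sigma\in G}\sigma^*L\) is a sum of line bundles
of the same degree \(d\), so it is semistable. Pullback multiplies all slopes by \(r-1\),
so \(\pi_*L\) is semistable too.

Let \(F\subseteq\pi_*L\) be a nonzero subbundle with \(\mu(F)=\mu(\pi_*L)\). Then
\(\pi^*F\) is semistable of slope \(d\). Adjunction gives a nonzero map \(\pi^*F\to L\),
and pulling it back by \(\sigma\) gives a nonzero map \(\pi^*F\to\sigma^*L\). Since
\(\sigma^*L\) is stable of slope \(d\), it is a Jordan--H\"older factor of \(\pi^*F\). If
these \(r-1\) line bundles are pairwise nonisomorphic, then \(\rk F\geq r-1\), and so
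\(F=\pi_*L\).
\end{proof}

\begin{lem}\label{lem-divisor}
There are points \(q_1,\dots,q_n\in Z\), lying in distinct fibers of \(\pi\), such that
\(\pi_*\O_Z(-D)\) is (semi)stable for \(D=q_1+\dots+q_n\).
\end{lem}

\begin{proof}
If \(h=1\), any choice works by Lemma~\ref{lem-push}. Suppose \(h\geq2\), so that \(Z\)
has genus at least \(2\). We claim that for \(\sigma\neq1\), the map
\[Z\to\Pic^0Z,\qquad q\mapsto[\sigma(q)-q],\]
is at most two-to-one. If \(q\neq q'\) have the same image, then
\(\sigma(q)+q'\sim q+\sigma(q')\). These divisors are different: \(\sigma\) has no fixed
points, so \(q\) does not occur on the left. They therefore lie in a \(g^1_2\). As \(Z\)
has at most one \(g^1_2\), the point \(q\) determines \(q'\), which proves the claim.

Now fix \(q_1,\dots,q_{n-1}\) in distinct fibers. By the claim, all but finitely many
choices of \(q_n\) give \(\sigma(D)\not\sim D\) for every \(\sigma\neq1\), and
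Lemma~\ref{lem-push} applies.
\end{proof}

\section{A reducible cover}\label{sec-nodal}

We now realize the bundle of Lemma~\ref{lem-divisor} by a nodal cover. Put
\(y_i=\pi(q_i)\). Let \(X_0\) be obtained from \(Y\sqcup Z\) by gluing \(y_i\) to \(q_i\)
in a node for each \(i\). Let \(\alpha_0\colon X_0\to Y\) be the identity on \(Y\) and
\(\pi\) on \(Z\). This map is finite and flat of degree \(r\), and \'etale away from the
nodes. Its algebra of functions is
\[\cA_0=\alpha_{0*}\O_{X_0}
=\{(a,b)\in\O_Y\times\pi_*\O_Z : a(y_i)=b(q_i)\text{ for all }i\}.\]

\begin{prop}\label{prop-nodal}
We have \(\DTs(\alpha_0)\simeq\pi_*\O_Z(-D)\). In particular, \(\DTs(\alpha_0)\) is
(semi)stable of degree \(-n\).
\end{prop}

\begin{proof}
The map \((a,b)\mapsto b-\pi^*a\) sends \(\cA_0\) onto \(\pi_*\O_Z(-D)\), and its kernel
is \(\{(a,\pi^*a)\}=\O_Y\).
\end{proof}

\section{Smoothing and the general case}\label{sec-general}

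It remains to deform \(\alpha_0\) to a smooth cover of the same curve \(Y\). This is a
standard application of formal patching, which we write out. Let \(R=k[[t]]\), and let
\(K\) be an algebraic closure of \(k((t))\).

\subsection{Smoothing the nodes}

\begin{lem}\label{lem-smooth}
There is a finite flat cover of \(Y_R\) with special fiber \(\alpha_0\) whose geometric
generic fiber \(\alpha_K\colon X_K\to Y_K\) has smooth source and is simply branched over
exactly \(2n\) points.
\end{lem}

\begin{proof}
Let \(x\) be a local parameter at \(y_i\), and set
\[B=k[[x,t]][z]/(z^2-x^2+t)\ \times\ k[[x,t]]^{r-2}.\]
The completion of \(\cA_0\) at \(y_i\) is \(B/tB\), with \(z=\pm x\) on the two branches of
the node. After inverting \(x\), the substitution \(z\mapsto z\sqrt{1-t/x^2}\) identifies
\(B/t^{m+1}B\) with the constant deformation \((B/tB)[t]/(t^{m+1})\). Here the square
root is given by the binomial series, which makes sense because \(2\) is invertible and
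\(t\) is nilpotent.

Let \(Y_m=Y\times\Spec k[t]/(t^{m+1})\). By formal gluing \cite{bl}, a finite locally
free algebra on \(Y_m\) is the same as one on the complement of the \(y_i\), one over the
completed local ring at each \(y_i\), and identifications between them after inverting
\(x\). We may thus glue \(B/t^{m+1}B\) at each \(y_i\) to the constant deformation of
\(\cA_0\) elsewhere. The resulting algebras \(\cA_m\) are compatible as \(m\) varies. By
Grothendieck's existence theorem \cite[\S5.1]{ega}, they are the reductions of a finite
locally free algebra \(\cA\) on \(Y_R\). The required cover is \(\Spec\cA\).

To see this, let \(\Delta\subset Y_R\) be the zero scheme of the discriminant of \(\cA\).
It is proper over \(R\) and its special fiber is supported at the \(y_i\), so it is finite
over \(R\). The discriminant of \(B\) is \(4(x^2-t)\). Hence \(\Delta\) is a disjoint union
of \(n\) copies of \(\Spec R[x]/(x^2-t)\), and \(\Delta_K\) consists of \(2n\) reduced
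points. In particular, \(X_K\) is reduced. The order of the discriminant at a point of
\(Y_K\) is \(2\delta+\sum(e_j-1)\), where \(\delta\) is the colength of \(\cA_K\) in its
normalization at that point and the \(e_j\) are the ramification indices of the
normalization over it. This order is at most one everywhere, so \(X_K\) is smooth and
\(\alpha_K\) is simply branched along \(\Delta_K\).
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Let \(\alpha_K\) be as in Lemma~\ref{lem-smooth}. The bundle \(\DTs(\alpha_K)\)
specializes to \(\DTs(\alpha_0)\). By Proposition~\ref{prop-nodal} and openness, it is
(semi)stable of degree \(-n<0\). By Lemma~\ref{lem-primitive}, applied over \(K\), the
curve \(X_K\) is connected and \(\alpha_K\) is primitive. By Riemann--Hurwitz, \(X_K\) has
genus \(g\). Thus \(\alpha_K\) is a \(K\)-point of the open subset of \(\sH_{r,g}(Y)\)
where the Tschirnhausen bundle is (semi)stable. This subset is therefore nonempty, and it
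is dense because \(\sH_{r,g}(Y)\) is irreducible. \qed

\begin{rem}
In characteristic \(p>r\), the same proof handles Frobenius pullbacks, which are also
considered in \cite[\S5]{clv}. Since \(\pi\) is \'etale, the \(e\)-th Frobenius pullback
of \(\pi_*\O_Z(-D)\) is \(\pi_*\O_Z(-p^eD)\). The group \(\Pic^0Z\) has finitely many
\(p^e\)-torsion points, so for \(h\geq2\) the proof of Lemma~\ref{lem-divisor} provides
\(D\) with \(p^e\sigma(D)\not\sim p^eD\) for all \(\sigma\neq1\). Hence, for each \(e\), the
\(e\)-th Frobenius pullback of \(\Tsch(\alpha)\) is (semi)stable on a dense open subset of
\(\sH_{r,g}(Y)\). At the geometric generic point this holds for all \(e\) at once.
\end{rem}

\end{document}
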